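\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Disc}{Disc}
\newcommand{\Mm}{\mathsf{M}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\CG}{\mathbf{C}}
\newcommand{\DG}{\mathbf{D}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\uU}{\mathcal{U}}

\title[A universal plane quartic]{A universal plane quartic with six parameters
and the remaining automorphism strata in genus 3}
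\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lercier, Ritzenthaler, Rovetta and Sijsling gave representative families for the
strata of smooth plane quartics with more than two automorphisms. We treat the
two remaining strata, over any field of characteristic different from $2$ and
$3$. For the generic stratum we write down a quartic with six free parameters
that represents a general curve exactly once, over its field of moduli, and we
complete it to a representative family. For the stratum $\CG_2$ we prove that no
representative family exists. We also show that the representative families for
the strata $\DG_4$ and $\CG_3$ cannot be chosen connected.
\end{abstract}

\maketitle

\section{Introduction}

To list the curves in a subvariety of the moduli space $\Mm_g$, one would like a
family of equations in which every isomorphism class occurs once. Such families
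were called \emph{representative} by Lercier, Ritzenthaler, Rovetta and
Sijsling. Their main result \cite[Th.3.3]{lrrs} provides one for each stratum of
smooth plane quartics whose automorphism group has order greater than $2$, in
characteristic $0$ or $p\geq 7$. These strata have dimension at most $3$, and
three questions were left open in \cite[Sec.3]{lrrs}. The first is to write down
a family for the $6$-dimensional stratum of curves without automorphisms. The
second is whether the $4$-dimensional stratum $\CG_2$ has a representative
family, in particular over a finite field. The third is whether the families for
$\DG_4$ and $\CG_3$, which come in two pieces, can be replaced by families over
the strata themselves.

Several related results are known. The variety $\Mm_3$ is rational over
$\mathbb{C}$ by a theorem of Katsylo \cite{kat1,kat2}, of which B\"ohning
\cite{boehning} has given a detailed account. A general quartic can be
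reconstructed from its thirteen Dixmier--Ohno invariants \cite{lrs,bouchet}, but
these are not free parameters. In characteristic $0$, a quartic whose group is
not $\CG_2$ descends to its field of moduli \cite{bresciani}, while the example
of Artebani and Quispe \cite{aq} excludes a representative family for $\CG_2$
over the subfields of $\mathbb{R}$. Representative families of plane quintics
are studied in \cite{badr}.

In this paper we answer the three questions. The central construction is a
universal quartic with six free parameters. It follows Katsylo's geometric
strategy, to which we add two closed formulas, one for the curve and one for a
line on an intersection of two quadrics. Our proofs do not assume his theorem
and need no computer. The six-parameter family necessarily misses a divisor. We
give unique normal forms for the missing curves as well, but these are not
described by free parameters.

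The paper is organized as follows. Section~\ref{sec:fam} contains two general
lemmas on representative families. In Section~\ref{sec:quart} we state the main
result, Theorem~\ref{thm:main}, along with the equation of the universal
quartic. Section~\ref{sec:gen} deals with the generic stratum, and
Section~\ref{sec:rem} with the strata $\CG_2$, $\DG_4$ and $\CG_3$. One
computation is postponed to Appendix~\ref{app}.

\medskip
\textit{Notations.} The letter $k$ stands for a field of characteristic $p=0$ or
$p\geq5$, and $K$ for an algebraically closed extension of $k$. As in
\cite{lrrs}, the groups $\CG_n$ and $\DG_n$ are cyclic and dihedral of order
$n$. In formulas that involve $(i,j,l)$, this triple runs over the cyclic
permutations of $(1,2,3)$.

\section{Families of curves}\label{sec:fam}

Let $S\subset \Mm_g$ be a subvariety defined over $k$. Let $\cc\to\sS$ be a
family of curves belonging to $S$, with $\sS$ of finite type over $k$. Following
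\cite[Def.2.1]{lrrs}, the family is \emph{representative} if $\sS(K)\to S(K)$ is
bijective for all $K$. It is \emph{arithmetically surjective} if
$\sS(L)\to S(L)$ is surjective for all finite extensions $L$ of $k$. The first
lemma is the argument of \cite[Prop.2.3]{lrrs}.

\begin{lemma}\label{lem:desc}
Suppose that $S$ has a representative family, and let $L\supset k$ be a perfect
field. A curve over $\overline{L}$ that belongs to $S$ and is isomorphic to all
its conjugates over $L$ has a model over $L$.
\end{lemma}

\begin{proof}
The unique point of $\sS(\overline L)$ that represents the curve is Galois
invariant.
\end{proof}

\begin{lemma}\label{lem:conn}
Suppose that $S$ is normal and irreducible, and that $\cc\to\sS$ is
representative with $\sS$ connected. Then $\sS\to S$ is a finite universal
homeomorphism.
\end{lemma}

\begin{proof}
The morphism is surjective and radicial. Let $\sS_0$ be the closure of the point
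above the generic point of $S$. Since $S$ is normal, the dominant quasifinite
morphism $\sS_0\to S$ is universally open \cite[14.4.4]{ega}. By injectivity,
$\sS_0$ is the preimage of its image. It is therefore open and closed, hence all
of $\sS$. So we have a universal homeomorphism of finite type, and such a
morphism is finite \cite[2.4.5]{ega}.
\end{proof}

\section{Families of smooth plane quartics}\label{sec:quart}

\subsection{The main result}

We write $S_G\subset\Mm_3$ for the stratum of smooth plane quartics with
automorphism group $G$. The list of these strata and their dimensions can be
found in \cite[Th.3.1 and Fig.1]{lrrs}. The generic stratum $S_{\{1\}}$ is a
smooth open subset of $\Mm_3$ and a fine moduli space.

\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic different from $2$ and $3$.
\begin{enumerate}
\item The six-parameter family \eqref{eq:F} below is the universal family over a
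dense open subset of $S_{\{1\}}$. Along with the normal forms of
Proposition~\ref{prop:rest} for the curves outside this subset, it is a
representative family for $S_{\{1\}}$.
\item The stratum $S_{\CG_2}$ has no representative family over $k$.
\item The strata $S_{\DG_4}$ and $S_{\CG_3}$ have no representative family with
connected base over $k$.
\end{enumerate}
\end{theorem}

Combined with \cite[Th.3.3]{lrrs}, this shows that for $p=0$ or $p\geq7$ the
stratum $S_G$ has a representative family if and only if $G\not\simeq\CG_2$. It
also shows that the families given there for $\DG_4$ and $\CG_3$ have the least
possible number of pieces.

\subsection{The universal quartic}\label{subsec:eq}

Let $a=(a_1,\dots,a_6)$ be parameters. Let $\theta_1,\theta_2,\theta_3$ be the
roots of $\theta^3-\theta^2+a_1\theta-a_2$, and let
$\delta=a_3(\theta_1-\theta_2)(\theta_2-\theta_3)(\theta_3-\theta_1)$. Put
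\begin{equation}\label{eq:rho}
\begin{gathered}
n_l=\theta_i+\theta_j,\qquad
\rho_{ij}=\frac{\theta_j+\delta}{n_l},\qquad
\rho_{ji}=\frac{\theta_i-\delta}{n_l},\\
w_i=3(\theta_i\theta_j+\theta_i\theta_l-\theta_j\theta_l)
+2\delta(\theta_l-\theta_j)+\delta^2 .
\end{gathered}
\end{equation}
With two auxiliary unknowns $\alpha$ and $\beta$, put
\begin{align}
B_i&=\alpha+\beta\,\frac{w_j+w_l}{n_i}+a_5\theta_i+a_6\theta_i^2,
\qquad v_i=\frac{w_i}{n_i}\,(\beta+a_4\theta_i+\theta_i^2),\label{eq:Bv}\\
A_l&=2(B_i+B_j-B_l)+\rho_{ji}B_i+\rho_{ij}B_j
-(3\rho_{li}+3\rho_{lj}+\rho_{li}\rho_{lj})\,v_l,\label{eq:A}\\
\sigma_l&=A_lB_l+B_iB_j+2v_iv_j+2v_l(\rho_{li}v_i+\rho_{lj}v_j),
\label{eq:sigma}\\
\tau_l&=A_iA_j+3B_l^2-4\rho_{ij}\rho_{ji}v_iv_j+\sigma_i+\sigma_j.
\label{eq:tau}
\end{align}
We will see that the two equations $\tau_1=\tau_2=\tau_3$ are \emph{linear} in
$(\alpha,\beta)$ and have a unique solution. Substitute this solution and call
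the common value $\tau$. Finally, let $X_i=x+\theta_iy+\theta_i^2z$ and
\begin{align*}
D_l&=A_lv_lX_l^2+B_jv_iX_i^2+B_iv_jX_j^2
+2v_lX_l(\rho_{li}v_iX_i+\rho_{lj}v_jX_j)-2v_iv_jX_iX_j,\\
E_l&=\rho_{ij}v_iX_i^2+\rho_{ji}v_jX_j^2+2B_lX_iX_j-v_lX_l(2X_i+2X_j+X_l).
\end{align*}
Our quartic is
\begin{equation}\label{eq:F}
F_a(x,y,z)=4\sum_{(i,j,l)}\bigl(D_iD_j-v_iv_jE_l^2\bigr)
+\tau\,\bigl(v_1X_1^2+v_2X_2^2+v_3X_3^2\bigr)^2 .
\end{equation}
Reordering the $\theta_i$ multiplies $\delta$ by the sign of the permutation and
permutes the indices of all the other quantities. The coefficients of $F_a$ are
therefore rational functions of $a$ over the prime field.

\begin{theorem}\label{thm:six}
There is a non-empty open subset $\uU\subset\Aa^6_k$ over which $F_a=0$ is a
family of smooth quartics without non-trivial automorphisms, and for which the
induced morphism $\uU\to\Mm_3$ is an open immersion.
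\end{theorem}

The set $\uU$ is specified in Section~\ref{subsec:proof}. The theorem implies
that over any field $L\supset k$, a curve whose moduli point lies in the image
is $L$-isomorphic to $F_a=0$ for exactly one $a\in\uU(L)$.

\section{The generic stratum}\label{sec:gen}

The proof of Theorem~\ref{thm:six} has three steps.
\begin{enumerate}
\item From a conic $q$ and an auxiliary quartic $h$ subject to five quadratic
equations we build a quartic $f$, from which $q$ and $h$ can be recovered by
linear algebra.
\item In suitable coordinates, the five equations define a family of
intersections of two quadrics in $\mathbb{P}^5$.
\item Each of these intersections contains an explicit line, from which we
project.
\end{enumerate}
This plan is Katsylo's \cite{kat1,kat2,boehning}, as are the five equations, the
linear systems \eqref{eq:sys1} and \eqref{eq:sys2}, and the type of coordinates
used in step (2). In that work one goes from $f$ to $(q,h)$ by covariants of
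degree $5$ and $3$. We go in the opposite direction, where a quadratic formula
suffices.

\subsection{A quadratic formula for the curve}

We use $x=(x_1,x_2,x_3)$ for a vector and $u,\ell$ for linear forms. Let $q$ be
a quadratic form with symmetric matrix $\mathbf q=(q_{ab})$. Since $p\neq2,3$,
every quartic form $h$ over $K$ is a sum of fourth powers $\sum_m\ell_m^4$, and
it determines the symmetric tensor $(h_{abcd})=\sum_m\ell_m^{\otimes4}$. Define
\begin{align*}
\Psi(x,u)&=\sum_m \ell_m(x)^2\,q(\ell_m\times u),\\
\Theta(x)&=\sum_{m<n}q(\ell_m\times\ell_n)\,\ell_m(x)^2\ell_n(x)^2,\\
T&=\sum_{m<n}q(\ell_m\times\ell_n)\,(\ell_m\times\ell_n)(\ell_m\times\ell_n)^t .
\end{align*}
Each summand has degree $4$ in each of the linear forms that it involves, and
those of $\Theta$ and $T$ vanish when $\ell_m=\ell_n$. Hence $\Psi$ is a linear
function of $h$, and $\Theta$ and the symmetric matrix $T$ are quadratic
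functions of $h$. For a quartic $f$ and a form $\Psi'$ of bidegree $(2,2)$ in
$(x,u)$, put
\[
[f,\Psi']=\sum_{b=1}^3\det\Bigl(u,\ \nabla_x\frac{\partial f}{\partial x_b},\
\nabla_x\frac{\partial\Psi'}{\partial u_b}\Bigr).
\]
All these constructions commute with the action of $\SL_3$.

\begin{proposition}\label{prop:key}
Let $q=x_1^2+x_2^2+x_3^2$, and suppose that $T$ is the scalar matrix $\tau I$.
Then the quartic
\begin{equation}\label{eq:f}
f=4\Theta+\tau q^2
\end{equation}
satisfies $[f,\Psi]=0$.
\end{proposition}

\begin{proof}
Put $\pi_m=\ell_m(x)u-u(x)\ell_m$. We first show that for arbitrary $q$ and $h$,
\begin{equation}\label{eq:id}
[\Theta,\Psi]=-8\sum_m\ell_m(x)\det\Bigl(\ell_m,\ u,\
\mathbf q\cdot\bigl(\ell_m(x)\,T\pi_m-(\ell_m^tT\pi_m)\,x\bigr)\Bigr).
\end{equation}
Both sides are cubic in $h$, so it is enough to treat sums of three fourth
powers. By density, covariance and homogeneity we may take
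$h=x_1^4+x_2^4+x_3^4$, with $q$ still arbitrary. Then
$\Theta=\sum q_{ll}x_i^2x_j^2$ and $T=\mathrm{diag}(q_{11},q_{22},q_{33})$. Put
$g_1=q_{22}u_1-q_{12}u_2$ and $g_2=q_{11}u_2-q_{12}u_1$. The summand $m=3$ of
$\Psi$ contributes
\[
8x_3^3(q_{11}u_1g_2-q_{22}u_2g_1)
+8q_{33}x_3\bigl(u_1g_2x_1^2-u_2g_1x_2^2+2(u_1g_1-u_2g_2)x_1x_2\bigr)
\]
to the left hand side. The summand $m=3$ on the right hand side is
\[
8x_3^3(q_{11}u_1g_2-q_{22}u_2g_1)+8q_{33}x_3(u_1x_1+u_2x_2)(g_2x_1-g_1x_2).
\]
The difference is $24\,x_1x_2x_3\,(q_{22}q_{33}u_1^2-q_{11}q_{33}u_2^2)$, whose
sum over the cyclic permutations of the indices vanishes. This proves
\eqref{eq:id}.

Now let $\mathbf q=I$ and $T=\tau I$. Since $\det(\ell_m,u,\pi_m)=0$, we obtain
\[
[\Theta,\Psi]=8\tau\sum_m\ell_m(x)\,(\ell_m\cdot\pi_m)\det(\ell_m,u,x).
\]
On the other hand, the Hessian matrix of $q^2$ is $4qI+8xx^t$. The gradient of
$q(\ell_m\times u)$ in $u$ is $2g$, with
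$g=(\ell_m\cdot\ell_m)u-(\ell_m\cdot u)\ell_m$. As $\det(u,g,\ell_m)=0$ and
$g\cdot x=-\ell_m\cdot\pi_m$, we get
\[
[q^2,\Psi]=-32\sum_m\ell_m(x)\,(\ell_m\cdot\pi_m)\det(\ell_m,u,x).
\qedhere
\]
\end{proof}

From now on $q=x_1^2+x_2^2+x_3^2$. In the situation of
Proposition~\ref{prop:key}, the form $\Psi$ is a solution $\Psi'$ of the linear
system
\begin{equation}\label{eq:sys1}
[f,\Psi']=0,\qquad\sum_b\frac{\partial^2\Psi'}{\partial x_b\partial u_b}=0 .
\end{equation}
The second equation holds because $\ell_m\times\ell_m=0$. Moreover
$12\Psi=q(u\times\nabla_x)h$. So $q$ is a solution $q'$ of the linear system
\begin{equation}\label{eq:sys2}
q'(u'\times\nabla_x)\,\Psi(x,u)=q'(u\times\nabla_x)\,\Psi(x,u')
\quad\text{for all }u,u'.
\end{equation}
Finally, the operators $q(u\times\nabla_x)$ span all the homogeneous operators
of order two with constant coefficients, so the linear map $h\mapsto\Psi$ is
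injective.

We call $h$ \emph{recoverable} if it is non-zero and the solution spaces of
\eqref{eq:sys1} and \eqref{eq:sys2} both have dimension $1$. This is an open
condition on the quartics $h$ with scalar $T$. When it holds, $f$ determines
$\Psi$, $q$ and $h$ up to scalars, compatibly with linear changes of
coordinates. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:fermat}
The Fermat quartic $h=x_1^4+x_2^4+x_3^4$ is recoverable.
\end{lemma}

\subsection{Reduction to two quadrics}\label{subsec:slice}

Let $t$ be the symmetric matrix with entries $t_{ab}=\sum_ch_{abcc}$. We call
$h$ \emph{adapted} if $t$ is diagonal and the three numbers $s_l=-h_{ijll}$ are
non-zero. In this case $s_l=h_{iiij}+h_{ijjj}$, and we put
\[
A_l=h_{llll},\quad B_l=h_{iijj},\quad
\rho_{ij}=\frac{h_{iiij}}{s_l},\quad\rho_{ji}=\frac{h_{ijjj}}{s_l},\quad
v_l=\frac{s_is_j}{s_l}.
\]
Then $\rho_{ij}+\rho_{ji}=1$, and the diagonal entries of $t$ are
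$t_l=A_l+B_i+B_j$. There are square roots $\eta_i$ of the $v_i$ such that
$s_l=\eta_i\eta_j$. Thus adapted quartics, up to changes of sign of the $x_i$,
correspond bijectively to data $(A,B,\rho,v)$ with $\rho_{ij}+\rho_{ji}=1$ and
$v_1v_2v_3\neq0$. Scaling $h$ scales $(A,B,v)$ and fixes $\rho$.

\begin{lemma}\label{lem:slice}
Let $h$ be adapted. Then $T=\tau I$ if and only if \eqref{eq:A} holds and the
three quantities \eqref{eq:tau} equal $\tau$. In this case the substitution
$x_i=\eta_iX_i$ turns \eqref{eq:f} into the right hand side of \eqref{eq:F}.
\end{lemma}

\begin{proof}
Write $e=\ell_m\times\ell_n$, so that $T_{ab}=\sum_{m<n}(e\cdot e)\,e_ae_b$.
Expanding gives
\begin{align*}
\sum_{m<n}e_l^4&=A_iA_j+3B_l^2-4h_{iiij}h_{ijjj},\\
\sum_{m<n}e_i^2e_j^2&=A_lB_l+B_iB_j+2h_{ijll}^2-2h_{illl}h_{ijjl}
-2h_{jlll}h_{iijl}=\sigma_l .
\end{align*}
Since $s_l^2=v_iv_j$, we find $T_{ll}=\tau_l$. For the other entries we use that
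$e=\ell\times\ell'$ satisfies
$e\cdot e=(\ell\cdot\ell)(\ell'\cdot\ell')-(\ell\cdot\ell')^2$ and
\[
ee^t=(e\cdot e)I-(\ell\cdot\ell)\,\ell'\ell'^t-(\ell'\cdot\ell')\,\ell\ell^t
+(\ell\cdot\ell')(\ell\ell'^t+\ell'\ell^t).
\]
As $t$ is diagonal, this yields
$T_{ij}=\sum_at_ah_{ijaa}-\sum_{a,b,c}h_{iabc}h_{jabc}$. The first sum is
$s_l(\rho_{ij}t_i+\rho_{ji}t_j-t_l)$, and the second is
\[
s_l\bigl(\rho_{ij}A_i+\rho_{ji}A_j+3(B_l-B_i-B_j)\bigr)
+s_is_j(3\rho_{li}+3\rho_{lj}+\rho_{li}\rho_{lj}).
\]
So $T_{ij}=0$ is equivalent to \eqref{eq:A}.

Let $H=\sum_m\ell_m(x)^2\ell_m\ell_m^t$, so that
$H_{ab}=\sum_{c,d}h_{abcd}x_cx_d$. By the Cauchy--Binet formula,
$\Theta=\sum(H_{ii}H_{jj}-H_{ij}^2)$. The substitution turns $H_{ll}$ into $D_l$
and $H_{ij}$ into $\eta_i\eta_jE_l$, whence the last claim.
\end{proof}

For fixed $\rho$ we eliminate $A$ by \eqref{eq:A}. We are left with the zeros of
the quadratic map
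\[
G:K^6\longrightarrow K^3/K(1,1,1),\qquad(B,v)\longmapsto(\tau_1,\tau_2,\tau_3).
\]

\subsection{The line}

Let $R$ be the open subset $n_1n_2n_3\neq0$ of the affine $3$-space of all
$(\theta,\delta)$ with $\theta_1+\theta_2+\theta_3=1$. The quantities
\eqref{eq:rho} are functions on $R$, and they satisfy
\begin{equation}\label{eq:n}
n_i=\rho_{il}n_j+\rho_{ij}n_l .
\end{equation}
Conversely, suppose that $\rho$ is given, with $\rho_{ij}+\rho_{ji}=1$, and that
$n$ is a solution of \eqref{eq:n} with non-zero entries and sum $2$. Then $n$
and $\rho$ come from a unique point of $R$, namely $\theta_i=1-n_i$,
$\delta=\rho_{12}n_3-\theta_2$. In particular, $\rho$ determines the point of
$R$ whenever the linear system \eqref{eq:n} has rank $2$. This is the case at
the point $r_0$ given by $\theta_i=1/3$ and $\delta=0$, where all the entries of
$\rho$ equal $1/2$.

\begin{proposition}\label{prop:line}
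At every point of $R$, the map $G$ vanishes on the span of the two vectors
\[
P_0:\ B_i=1,\ v_i=0
\qquad\text{and}\qquad
P_1:\ B_i=\frac{w_j+w_l}{n_i},\ v_i=\frac{w_i}{n_i}.
\]
\end{proposition}

\begin{proof}
Let $\ell_1,\ell_2,\ell_3$ be the rows of a matrix in $\SO_3(K)$, and let
$h=\sum\ell_m^4$. Then $t=I$. We work in a Zariski neighborhood of the matrix
with rows
\begin{equation}\label{eq:rot}
\tfrac13(-1,2,2),\qquad\tfrac13(2,-1,2),\qquad\tfrac13(2,2,-1).
\end{equation}
For this matrix $h$ is adapted, with $\rho=1/2$ and
$(A_i,B_i,v_i)=\frac4{27}(\frac{11}4,2,1)$.

The three vectors $(\ell_{mi}\ell_{mj})_m\in K^3$ have coordinate sum zero. They
thus satisfy a linear relation, with coefficients $\nu_l$ say, and we get
$\sum_{(i,j,l)}\nu_lh_{ijab}=0$ for all $a,b$. At \eqref{eq:rot} the relation is
unique up to a scalar and has $\nu_1=\nu_2=\nu_3$. We may therefore assume that
the numbers $n_l=\nu_ls_l$ are non-zero with sum $2$. The cases $a=b$ of the
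relation are the equations \eqref{eq:n}, so $h$ defines a point
$(\theta,\delta)\in R$. With $W_i=n_iv_i$, the cases $a\neq b$ read
\begin{equation}\label{eq:BW}
n_lB_l=W_i+W_j .
\end{equation}
By orthonormality, $\sum_ah_{ijja}h_{illa}$ and $\sum_ah_{ijla}^2$ both equal
$\sum_m(\ell_{m1}\ell_{m2}\ell_{m3})^2$. Their equality says that
\[
B_jB_l-v_jv_l=v_i\bigl((1+\rho_{ji})v_j+(1+\rho_{li})v_l\bigr).
\]
Multiplying by $n_jn_l/v_i$ and using \eqref{eq:BW}, we obtain
\[
n_i(W_1+W_2+W_3)=(2\theta_i+\theta_j-\delta)W_j+(2\theta_i+\theta_l+\delta)W_l .
\]
These three linear equations in $W$ sum to zero and have rank $2$ near $r_0$.
Cramer's rule gives the solution $(w_1,w_2,w_3)$. Hence the vector $(B,v)$
attached to $h$ is a non-zero multiple of $P_1$.

It follows that $(\theta,\delta)$ determines $h$ up to finitely many
possibilities, the scalar being fixed by $t=I$. The $\SO_3$-orbit of the Fermat
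quartic has dimension $3$, so the points obtained are dense in $R$. At such a
point, a general vector in the span of $P_0$ and $P_1$ corresponds to a quartic
$\lambda q^2+\mu h$. This quartic is invariant under the signed permutations of
the $\ell_m$, so its matrix $T$ is scalar. We conclude by Lemma~\ref{lem:slice}
and density.
\end{proof}

Let $L_0$ and $L_1$ be the differentials of $G$ at $P_0$ and $P_1$. The
proposition shows that
\begin{equation}\label{eq:lin}
G(\alpha P_0+\beta P_1+P)=\alpha L_0(P)+\beta L_1(P)+G(P),
\end{equation}
which is the linearity announced in Section~\ref{subsec:eq}. Let
$Z\subset R\times\Aa^6$ be the zero locus of $G$. Let $Z'\subset Z$ be the open
subset where $L_0(P)$ and $L_1(P)$ are linearly independent. By \eqref{eq:lin},
reduction modulo $P_0$ and $P_1$ identifies $Z'$ with an open subset of a vector
bundle of rank $4$ over an open subset of $R$.

\begin{lemma}\label{lem:open}
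The set $Z'$ is non-empty, hence irreducible. At a general point of $Z'$ the
$v_i$ are non-zero, the $t_i$ are distinct, and $h$ is recoverable.
\end{lemma}

\begin{proof}
Over $r_0$ we have $A_l=\frac52(B_i+B_j)-2B_l-\frac{13}4v_l$, and $G$ is
represented by
\[
G_l=A_iA_j-A_lB_l+3B_l^2-B_iB_j-3v_iv_j-v_l(v_i+v_j).
\]
The vector $2P_1$ has $B_i=2$ and $v_i=1$. The vectors $P=(B,v)$ with
$\sum B_i=\sum v_i=0$ form a complement to the span of $P_0$ and $P_1$. On this
complement,
\begin{equation}\label{eq:L}
L_0(P)=22B+13v=-4(t_1,t_2,t_3),\qquad 2L_1(P)=\tfrac9{16}(58B+31v).
\end{equation}
Since $22\cdot31-13\cdot58=-72$ is invertible, $(L_0,L_1)$ is an isomorphism on
it. So $Z$ is smooth at $z_0=(r_0,2P_1)$, and the map
$(t_1-t_2,t_2-t_3):Z\to\Aa^2$ is smooth at $z_0$. Let $Z_0$ be the irreducible
component through $z_0$. The quartic attached to $z_0$ is a multiple of the
rotated Fermat quartic given by \eqref{eq:rot}, so it is recoverable by
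Lemma~\ref{lem:fermat}. The three properties in the statement therefore hold at
a general point of $Z_0$. It remains to see that $Z_0$ meets $Z'$.

Every component of the fiber of $Z$ over $r_0$ has dimension at least $4$. We
show that the part of this fiber outside $Z'$ has dimension at most $3$. By
\eqref{eq:L}, its points have the form $\alpha P_0+\beta P_1+P$ with
$P=(\lambda\xi,\mu\xi)$ and $\sum\xi_i=0$. For such $P$, both $L_0(P)$ and
$L_1(P)$ are multiples of $\xi$, whereas
\[
G(P)=(\kappa^2-\kappa\lambda+2\lambda^2-2\mu^2)\,(\xi_1^2,\xi_2^2,\xi_3^2),
\qquad\kappa=-\tfrac92\lambda-\tfrac{13}4\mu .
\]
The coefficients of $\lambda^2$ and $\mu^2$ in the first factor are $107/4$ and
$137/16$, so this factor is not identically zero. If it is non-zero and the
$\xi_i$ are distinct, then \eqref{eq:lin} cannot vanish. This confines $P$ to a
subset of dimension at most $2$. For $P\neq0$ the pair $(\alpha,\beta)$ lies on
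a line, and $P=0$ contributes a plane. The bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:six}}\label{subsec:proof}

Let $\uU_0\subset\Aa^6$ be the open subset defined by the following conditions,
which do not depend on the ordering of the $\theta_i$.
\begin{enumerate}
\item The $\theta_i$ are distinct, the $n_i$ and $w_i$ are non-zero, and
\eqref{eq:n} has rank $2$.
\item The linear system for $(\alpha,\beta)$ has non-zero determinant.
\item The $v_i$ are non-zero, the $t_i$ are distinct, and the adapted quartic
$h$ with data $(A,B,\rho,v)$ is recoverable.
\end{enumerate}
Under (1), formula \eqref{eq:Bv} makes $(\alpha,\beta,a_4,a_5,a_6)$ into affine
coordinates on the projective space of all $(B:v)$, because $1,\theta,\theta^2$
is a basis of $K^3$. So $\uU_0$ is non-empty by Lemma~\ref{lem:open}. The
coefficients of $F_a$ are regular on $\uU_0$. By Lemma~\ref{lem:slice}, $F_a$ is
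linearly equivalent over $K$ to the quartic $f$ that \eqref{eq:f} attaches to
$h$. We let $\uU\subset\uU_0$ be the locus where $F_a$ is smooth.

\smallskip
\textbf{Injectivity.} Let $a,a'\in\uU_0(K)$ give rise to $(f,h)$ and $(f',h')$.
Suppose that $f'$ is proportional to $f\circ\gamma$, with $\gamma\in\GL_3(K)$.
By recoverability, $q\circ\gamma$ is proportional to $q$ and $h\circ\gamma$ to
$h'$. Scale $\gamma$ so that it is orthogonal. Then $\gamma^{-1}t\gamma$ is
proportional to $t'$. Both $t$ and $t'$ are diagonal with distinct entries, so
$\gamma$ is a signed permutation matrix. After reordering the $\theta'_i$ it is
diagonal. Then $\rho'=\rho$ and $(B':v')=(B:v)$. The first equality gives
$(\theta',\delta')=(\theta,\delta)$, and the second then gives $a'=a$.

Taking $f'=f$, the same argument shows that $\gamma$ is diagonal without any
reordering, since the $\theta_i$ are distinct. It then fixes $v\neq0$, hence
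$h$, hence the $s_l$, so that $\gamma=\pm I$. Thus $F_a=0$ has no non-trivial
projective automorphism.

\smallskip
\textbf{Dominance.} The map $\uU_0\times\GL_3\to\Aa^{15}$ that sends
$(a,\gamma)$ to $F_a\circ\gamma$ has finite fibers, so it is dominant. Hence
$\uU$ is non-empty, and $\uU\to S_{\{1\}}$ is dominant and injective on
geometric points. In particular $k(a)$ is purely inseparable over $L=k(\Mm_3)$.

\smallskip
\textbf{Birationality.} The generic curve has a quartic equation over $L$.
Starting from it, the linear systems \eqref{eq:sys1} and \eqref{eq:sys2} and the
relation $12\Psi=q(u\times\nabla_x)h$ produce forms $\Psi$, $q$ and $h$ over
$L$. As $p\neq2$ and $t$ has distinct eigenvalues, an orthonormal basis of
eigenvectors of $t$ exists over the separable closure $L^{s}$. By the argument
for injectivity, the data $\rho$ and $(B:v)$ read off in this basis are those of
the generic point $a$, up to order. Solving \eqref{eq:n} and \eqref{eq:Bv} now
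shows that $a_1,\dots,a_6\in L^s$. Hence $k(a)=L$. Since $S_{\{1\}}$ is normal,
Zariski's Main Theorem shows that $\uU\to S_{\{1\}}$ is an open immersion. \qed

\subsection{The curves outside \texorpdfstring{$\uU$}{U}}

We identify $\uU$ with its image, and we let $\GL_3$ act on quartics by
$f\cdot g=\det(g)^{-1}f\circ g$. The orbits of smooth quartics are then the
isomorphism classes of curves, and the stabilizers are their automorphism
groups. The discriminant $\Disc$ is irreducible of degree $27$, and
$\Disc(f\cdot g)=\det(g)^9\Disc(f)$.

\begin{remark}
An open subset of $S_{\{1\}}$ over which the universal curve is given by a
single equation $F$ always misses a divisor. Indeed, $F\cdot g\mapsto\det g$ is
a nowhere vanishing function, homogeneous of degree $3$, on the corresponding
set of quartics. Curves with non-trivial automorphisms have codimension $2$. If
no divisor were missed, this function would be a constant times a power of
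$\Disc$, which is absurd.
\end{remark}

For the missing curves we average over the flexes, in the manner of Hilbert's
Theorem~90. The equations adapted to a flex are classical \cite{shioda}, and the
idea of fixing coordinates by three covariant vectors is that of
\cite{bouchet}. Let $\Sigma$ be the set of quartics
$y^3z+y\,c_3(x,z)+c_4(x,z)$ of discriminant $1$ such that
\[
c_3\equiv x^3\bmod z^2,
\qquad\text{or else}\qquad
c_3\equiv0\bmod z\ \text{ and }\ c_4\equiv x^4\bmod z^2 .
\]
For a smooth quartic $f$ over $K$, let
$\Gamma(f)=\{g\in\GL_3(K):f\cdot g\in\Sigma\}$. Consider the columns of the
matrices
\begin{equation}\label{eq:avg}
\sum_{g\in\Gamma(f)}\mu(f\cdot g)\,g,
\end{equation}
where $\mu$ runs, in a fixed order, over the monomials of degree less than
$1728$ in the coefficients of a quartic.

\begin{proposition}\label{prop:rest}
Let $f$ be a smooth quartic with trivial automorphism group. Then $\Gamma(f)$ is
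finite and the columns of the matrices \eqref{eq:avg} span $K^3$. Let $M(f)$ be
the matrix formed by the lexicographically first basis among them. Then
$f\cdot M(f)$ is the only quartic in the orbit of $f$ for which $M=I$.
\end{proposition}

\begin{proof}
Since $p\neq2,3$, the curve has between $1$ and $24$ flexes. Every member of
$\Sigma$ has a flex at $(0:1:0)$ with tangent $z=0$. Put a given flex of $f$ in
this position. A unique translation of $y$ by a linear form in $x,z$ removes the
terms in $y^2$. The coefficient of $x^3y$ or, failing this, that of $x^4$ is
non-zero. A unique translation of $x$ by a multiple of $z$ then removes $x^2yz$,
respectively $x^3z$.

Only the matrices $\mathrm{diag}(d_1,d_2,d_3)$ remain. They multiply the
coefficients of $y^3z$, $x^3y$ and $x^4$ by $d_2^2/d_1$, $d_1^2/d_3$ and
$d_1^3/(d_2d_3)$, and the discriminant by $(d_1d_2d_3)^9$. The normalizations
thus determine $d_1$ and $d_3$ from $d_2$ and prescribe $d_2^{63}$, respectively
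$d_2^{72}$. Hence $1\leq\#\Gamma(f)\leq24\cdot72=1728$.

The quartics $f\cdot g$ with $g\in\Gamma(f)$ are distinct. By interpolation,
each such $g$ is a linear combination of the matrices \eqref{eq:avg}, so their
columns span $K^3$. Finally $\Gamma(f\cdot\gamma)=\gamma^{-1}\Gamma(f)$, so that
$M(f\cdot\gamma)=\gamma^{-1}M(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Consider the quartics with $M=I$ whose moduli point lies in
$S_{\{1\}}\setminus\uU$. As $\#\Gamma(f)$ is bounded, elimination of quantifiers
shows that they form a constructible subset of $\Aa^{15}$ defined over the prime
field. Split it into disjoint locally closed subsets. By Theorem~\ref{thm:six}
and Proposition~\ref{prop:rest}, the tautological families over these subsets,
together with $F_a$ over $\uU$, form a representative family.
\end{proof}

We do not know whether the additional pieces can be chosen to be open subsets of
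affine spaces. They can if we give up uniqueness. The next statement lowers the
seven parameters of Bergstr\"om's families \cite[Prop.3.7]{lrrs} to the optimal
six, and it needs no rational point on the curve.

\begin{corollary}
There are finitely many families of quartics over open subsets of affine spaces
of dimension at most $6$ with the following property. Every smooth quartic with
trivial geometric automorphism group over a field $L\supset k$ is $L$-isomorphic
to a fiber over an $L$-point. In particular, their union is arithmetically
surjective for $S_{\{1\}}$.
\end{corollary}

\begin{proof}
We may assume that $k$ is a prime field, hence perfect. By Noetherian induction,
$S_{\{1\}}\setminus\uU$ is a finite disjoint union of varieties $Y$ such that
the universal curve has an equation over $Y$, and such that $Y$ is isomorphic to
a hypersurface in an affine open subset of $\Aa^{\dim Y+1}$. Extend the
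coefficients of the equation to this open subset, and restrict to the locus
where the curve is smooth with trivial group. These families and $F_a$ have the
required property.
\end{proof}

\section{Remaining cases}\label{sec:rem}

\subsection{The stratum \texorpdfstring{$\CG_2$}{C2}}

By \cite[Th.3.1]{lrrs}, a general curve in this stratum has an equation
\begin{equation}\label{eq:c2}
x^4+x^2yz+b_0y^4+b_1y^3z+b_2y^2z^2+b_3yz^3+b_4z^4=0,\qquad b_1b_3\neq0 .
\end{equation}
An isomorphism between two such curves commutes with the involution. Scaled so
as to fix $x$, it preserves $yz$. It is thus given by
$(y,z)\mapsto(\lambda y,z/\lambda)$, possibly followed by the exchange of $y$
and $z$. A complete set of invariants is therefore
\[
m=b_1b_3,\qquad b_2,\qquad\{\xi,\xi'\}=\{b_0/b_1^2,\ b_4/b_3^2\}.
\]
Put $\Delta=(\xi-\xi')^2$. The obstruction to descent is a norm equation, as it
is for the hyperelliptic curves in \cite{lrs-hyp}.

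\begin{proposition}\label{prop:norm}
Let $L\supset k$ be a field, and let $C$ be a curve \eqref{eq:c2} over
$\overline L$ with group $\CG_2$. Suppose that $m$, $b_2$, $\xi+\xi'$ and
$\Delta$ lie in $L$, and that $\Delta$ is not a square in $L$. Then $C$ has a
model over $L$ if and only if $m$ is a norm from $L(\sqrt\Delta)$.
\end{proposition}

\begin{proof}
On a model over $L$ the involution is rational, so the model has an equation
$x^4+x^2q_2(y,z)+q_4(y,z)=0$ over $L$. The invariants $\xi$ and $\xi'$ lie in
the splitting field of $q_2$, which must then be $L(\sqrt\Delta)$. Write
$q_2=c\,w\bar w$, with $c\in L^*$ and with conjugate linear forms $w,\bar w$. If
$b$ is the coefficient of $w^3\bar w$ in $q_4$, then $m=b\bar b/c^4$ is a norm.
Conversely, if $m=b\bar b$ and $w=y+\sqrt\Delta\,z$, then
\[
x^4+x^2w\bar w+\xi b^2w^4+b\,w^3\bar w+b_2w^2\bar w^2+\bar b\,w\bar w^3
+\xi'\bar b^2\bar w^4=0
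\]
is a model over $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $m,b_2,\xi,\xi'$ be algebraically independent over $k$. Let $C$ be the curve
\eqref{eq:c2} with $(b_0,b_1,b_3,b_4)=(\xi,1,m,m^2\xi')$. It is generic in the
stratum, so its group is $\CG_2$. Let $L$ be the perfect closure of
$L_0=k(m,b_2,\xi+\xi',\Delta)$. Then $C$ is isomorphic to all its conjugates
over $L$. If there were a representative family, Lemma~\ref{lem:desc} and
Proposition~\ref{prop:norm} would make $m$ a norm from $L(\sqrt\Delta)$. As
$p\neq2$, an odd power of $m$ would be a norm from $L_0(\sqrt\Delta)$. But the
$m$-adic valuation of $L_0$ is inert in this extension, so that norms have even
valuation.
\end{proof}

\begin{remark}
The same proof excludes families that are only generically one-to-one. The
family with parameters $m,b_2,\xi,\xi'$ is generically two-to-one, and so it is
optimal in this respect.
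\end{remark}

\subsection{The strata \texorpdfstring{$\DG_4$ and $\CG_3$}{D4 and C3}}

Here there is no obstruction over the function field, but there is one in the
Picard group. For similar phenomena for hyperelliptic curves, see \cite{gv}.
Consider the families
\begin{align*}
\DG_4&:\quad x^4+y^4+z^4+rx^2y^2+sy^2z^2+tz^2x^2=0,\\
\CG_3&:\quad x^3z+y^4+ry^2z^2+yz^3+sz^4=0 .
\end{align*}
Both are quasifinite over $\Mm_3$. Let $\Omega$ be the open subset of $\Aa^3$,
respectively $\Aa^2$, where the curve is smooth and has exactly the indicated
group. Let $H$ be the group of even changes of sign of $(r,s,t)$, respectively
the group of maps $(r,s)\mapsto(\zeta^2r,\zeta s)$ with $\zeta^3=1$. It acts
freely on $\Omega$, and the map to the stratum factors through $\Omega/H$.

\begin{lemma}\label{lem:pic}
Let $k$ be algebraically closed. Then $\Pic(\Omega/H)$ is killed by $2$,
respectively by $3$. Moreover, a unit on $\Omega$ that transforms by a character
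of $H$ is invariant.
\end{lemma}

\begin{proof}
As $\Pic(\Omega)=0$, we have $\Pic(\Omega/H)=H^1(H,\mathcal O(\Omega)^*)$. The
group $\mathcal O(\Omega)^*/k^*$ is free on the prime divisors in the complement
of $\Omega$. It is a permutation module, so its $H^1$ vanishes. Hence
$\Pic(\Omega/H)$ is a quotient of $\Hom(H,k^*)$.

For the second claim we determine the prime divisors in the complement that pass
through the origin, where the curve is smooth. In the case $\CG_3$ there are
none, since the curve at the origin has group $\CG_9$, and the nearby curves
have a proper subgroup of it. In the case $\DG_4$, a general curve on such a
divisor has group $\DG_8$ for dimension reasons. This group normalizes $\DG_4$,
so it consists of monomial matrices. An additional monomial automorphism exists
exactly when two of $r^2,s^2,t^2$ coincide. The $H$-orbits of our divisors are
thus cut out by the invariant functions $r^2-s^2$, $s^2-t^2$ and $t^2-r^2$.

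In both cases, a unit that transforms by a character is the product of an
invariant unit and a function that is regular and non-zero at the origin. As the
origin is fixed by $H$, the character is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The order of the group is invertible in $k$. So the stratum is locally the fixed
locus of the group in the deformation space of the curve, and it is smooth.
Suppose that it has a connected representative family. We apply
Lemma~\ref{lem:conn}, pass to the algebraic closure of $k$, and pull back to
$\Omega/H$. This gives a family over a scheme that is finite, surjective and
radicial over $\Omega/H$. If $p=0$, the reduction of this scheme is $\Omega/H$.
If $p>0$, a power of the Frobenius morphism of $\Omega/H$ factors through it.

We thus get a family over $\Omega/H$ whose fiber at a point is the curve with
the parameters raised to the power $N$, where $N$ is $1$ or a power of $p$. Let
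$\mathcal E$ be its bundle of regular differentials. The canonical model is cut
out by a section of $\Sym^4\mathcal E\otimes\mathcal M$, for some line bundle
$\mathcal M$.

\smallskip
\textbf{The case $\DG_4$.} The three involutions of a fiber are distinguished by
the distinct values $r^{2N},s^{2N},t^{2N}$. So $\mathcal E$ is globally the sum
of three eigenbundles, whose squares are trivial by Lemma~\ref{lem:pic}. All
coefficients of the equation become sections of $\mathcal M$, and that of $x^4$
trivializes $\mathcal M$. The coefficients $c_1,c_2,c$ of $x^4,y^4,x^2y^2$ are
now functions on $\Omega/H$. The first two are units, and
$c^2/(c_1c_2)=r^{2N}$. Hence $c/r^N$ is a unit on $\Omega$. It transforms by a
non-trivial character because $N$ is odd, which contradicts
Lemma~\ref{lem:pic}.

\smallskip
\textbf{The case $\CG_3$.} The eigenbundles give
$\mathcal E=\mathcal X\oplus\mathcal E'$, of ranks $1$ and $2$. The term in
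$x^3$ defines a line subbundle $\mathcal Z\subset\mathcal E'$. It has a unique
complement $\mathcal Y$ for which the term $y^3z$ is absent. The coefficients of
$x^3z$ and $y^4$ vanish nowhere, so
$\mathcal X^3\otimes\mathcal Z\simeq\mathcal Y^4$. By Lemma~\ref{lem:pic} we get
$\mathcal Z\simeq\mathcal Y$. After division by the coefficient of $y^4$, the
coefficients $b$ of $yz^3$ and $c$ of $z^4$ are therefore functions on
$\Omega/H$. The first is a unit, and $c^3/b^4=s^{3N}$. Hence $c/s^N$ is a unit
on $\Omega$. Its character is non-trivial because $3\nmid N$, which is again a
contradiction.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:fermat}}\label{app}

For the Fermat quartic we have $T=I$, and
\[
\Psi=\sum_{a\neq b}x_a^2u_b^2,\qquad f=\sum_ax_a^4+6\sum_{a<b}x_a^2x_b^2 .
\]
The Hessian matrix of $f/12$ has diagonal entries $q$ and off-diagonal entries
$2x_ax_b$. We write $\partial_a$ for $\partial/\partial x_a$, and we freely use
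the symmetry in the three indices.

\smallskip
\textbf{The system \eqref{eq:sys1}.} Let $\Psi'=\sum P^{ab}(x)u_au_b$ be a
solution, with $P^{ab}=P^{ba}$. At $u=(0,0,1)$ the two equations read
\begin{gather}
q\,(\partial_2P^{13}-\partial_1P^{23})
+2x_1x_2(\partial_2P^{23}-\partial_1P^{13})
+2x_3(x_1\partial_2-x_2\partial_1)P^{33}=0,\label{eq:app1}\\
\partial_1P^{13}+\partial_2P^{23}+\partial_3P^{33}=0.\label{eq:app2}
\end{gather}
Reduce \eqref{eq:app1} modulo $x_3$. Since $x_1^2+x_2^2$ and $x_1x_2$ are
coprime, the first two expressions in parentheses are multiples of $x_3$. The
coefficient of $x_3^3$ then gives $\partial_2P^{13}=\partial_1P^{23}$. What
remains of \eqref{eq:app1} forces $P^{33}$ to be diagonal.

With \eqref{eq:app2} it follows that $\partial_1P^{13}$ is a multiple of $x_3$.
By symmetry, $P^{13}$ is a combination of $x_1x_3$ and $x_2^2$, and $P^{23}$ is
a combination of $x_2x_3$ and $x_1^2$. The relation
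$\partial_2P^{13}=\partial_1P^{23}$ removes the squares. So
\[
\Psi'=\sum_{a,b}c_{ab}x_a^2u_b^2+4\sum_{(i,j,l)}m_lx_ix_ju_iu_j .
\]
Now \eqref{eq:app1} and \eqref{eq:app2} say that $c_{il}-c_{jl}=m_i-m_j$ and
$c_{ll}=-m_i-m_j$. The coefficient of $u_1u_2$ in $[f,\Psi']/48$ is
\[
x_3\bigl((c_{32}-c_{31}-m_1+m_2)\,q+4(m_1+m_3)x_2^2-4(m_2+m_3)x_1^2\bigr).
\]
Its vanishing, with that of its permutations, gives $m_i+m_j=0$. Hence all the
$m_l$ and $c_{ll}$ are zero, and $c_{li}=c_{lj}$ and $c_{il}=c_{jl}$. Thus
$\Psi'$ is a multiple of $\Psi$.

\smallskip
\textbf{The system \eqref{eq:sys2}.} Let $e_1,e_2,e_3$ be the standard basis.
The system asks that
\[
\sum_aq'(u'\times e_a)\,(u\cdot u-u_a^2)
\]
be symmetric in $u$ and $u'$. The three forms $u\cdot u-u_a^2$ are diagonal and
linearly independent. So each $q'(u'\times e_a)$ is diagonal, and hence so is
$q'$. Comparing the coefficients of $(u'_i)^2u_j^2$ and $(u'_j)^2u_i^2$ gives
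$q'_{jj}=q'_{ii}$. Thus $q'$ is a multiple of $q$. \qed

\end{document}
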